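# Torsion-free hyperbolic groups do not have the finite cover property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sklinos proved that nonabelian free groups do not have the finite cover property. We prove this for every torsion-free hyperbolic group. The proof also covers the imaginaries that Guirardel found missing from Sela's original classification, which were not treated even for free groups.

## 1. Introduction

A theory *eliminates* $\exists^\infty$ if, for every formula $\psi(x,y)$, the finite sets of the form $\psi(M,c)$ have bounded size. A complete theory $T$ has *nfcp* (does not have the finite cover property) if and only if $T$ is stable and $T^{eq}$ eliminates $\exists^\infty$ [Sh, II.4].

### Previous results

Sela proved that torsion-free hyperbolic groups are stable [Se8]. Sklinos proved nfcp for the common theory of the nonabelian free groups [Sk]. An early version of [Sk] considered hyperbolic groups under additional conditions, but the final version treats only free groups. To my knowledge the general case has remained open.

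Sklinos checks Sela's original basic imaginaries one at a time: conjugacy classes, cosets and double cosets. Guirardel later found further imaginaries, for example those defined by

$$u\sim t^{k}ut^{l}\quad(t\in C(z)),\qquad\qquad z\sim z'\iff \exists g\ [gzg^{-1},z']=1\quad(z,z'\ne1).$$

The second relation is called *commuting up to conjugation*. The revised version of [Se9] enlarges the list of basic imaginaries accordingly. The new sorts are not considered in [Sk].

### New results

**Theorem A.** *Let $\Gamma$ be any torsion-free hyperbolic group. Then $\mathrm{Th}(\Gamma)^{eq}$ eliminates $\exists^\infty$, and $\mathrm{Th}(\Gamma)$ has nfcp.*

Consequently every structure interpretable in $\Gamma$ has nfcp, and every regular ultrapower $\Gamma^I/\mathcal U$ is $|I|^+$-saturated [Sh, VI.5].

The group $\mathbb Z$ is definable in a nonabelian free group, as a centralizer. So we assume from now on that $\Gamma$ is not cyclic. Formulas may contain constants from $\Gamma$. We fix a sufficiently saturated extension $\mathbb G\succ\Gamma$, and compute $\mathrm{acl}$ in $\mathbb G^{eq}$. A *centralizer* always means the centralizer $C(a)$ of an element $a\neq1$. It is an *$M$-centralizer* if $a$ can be chosen in $M$.

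Theorem A follows from two further results. For a small model $M$ with $\Gamma\preceq M\prec\mathbb G$, call an imaginary *simple over $M$* if it is one of the following:

- an element of $\mathbb G$;
- a double coset $CuD$, where $C$ and $D$ are $M$-centralizers;
- a class of commuting up to conjugation, that is, a conjugacy class of centralizers.

**Theorem B.** *If $e\in\mathbb G^{eq}\setminus M^{eq}$, then $\mathrm{acl}(Me)\setminus M^{eq}$ contains an imaginary that is simple over $M$.*

Call a subset of $\Gamma^n$ *special* if it is a finite intersection of sets $\{x:w(x)\in S\}$. Here $w$ is a word with coefficients in $\Gamma$, and $S$ is a singleton, a conjugacy class, a double coset $CuD$, or a set $C^\Gamma=\bigcup_g gCg^{-1}$, where $C$ and $D$ are centralizers.

**Theorem C.** *For every formula $\varphi(x,y)$ there is $K$ such that, for every tuple $c$ from $\Gamma$, every finite cover of $\varphi(\Gamma,c)$ by special sets has a subcover with at most $K$ members.*

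The constant $K$ does not depend on the words occurring in the cover.

The idea of counting the fibres of a Diophantine envelope is due to Sklinos. There are two new steps. An argument with roots replaces his analysis of limiting real trees. Theorem B then reduces all imaginaries to three kinds.

Like [Sk], this paper relies on the preprint [Se9]. Section 2 states the exact form in which we use Sela's results. Theorem C does not use his elimination of imaginaries.

## 2. Quoted results

The centralizers of $\Gamma$ are its maximal cyclic subgroups. The following properties are first order, so they also hold in $\mathbb G$:

- every centralizer $C$ is abelian, torsion-free and malnormal;
- distinct centralizers intersect trivially;
- for $d\ge 1$, the $d$-th powers form a subgroup of index $d$ in $C$.

**Fact 1** ([Se8]). *$\mathrm{Th}(\Gamma)$ is stable.*

### Envelopes and formal solutions

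A *tower* $T$ over $\Gamma$ is built from $\Gamma*F$, with $F$ free of finite rank, by attaching finitely many surface floors and abelian floors. Since constants are available, we regard completions over $\Gamma$ as towers in this sense. A terminal factor that is mapped to a conjugate of a fixed subgroup of $\Gamma$ is placed inside $\Gamma*F$, with the conjugator as a free generator.

A *specialization* of $T$ is a homomorphism $T\to\Gamma$ that is the identity on $\Gamma$. *Test sequences* are certain sequences of specializations; see [Se2], [Se7, §2] and [He]. We use them only through Facts 2 and 3.

A *closure* $T'$ of $T$ is obtained by replacing the abelian vertex groups $A_1,\dots,A_r$ of $T$ by free abelian overgroups $A_i'$ in which they have finite index. Thus $T'$ is the amalgam of $T$ with the groups $A_i'$ along the subgroups $A_i$.

**Fact 2** (envelopes). *For every formula $\varphi(x,y)$ there is $K$ with the following property. For every tuple $c$ from $\Gamma$ there are $k\le K$ towers $T_1,\dots,T_k$ over $\Gamma$, and tuples $\xi_i$ from $T_i$, such that:*

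1. *each $T_i$ has a test sequence $(h_n)$ with $h_n(\xi_i)\in\varphi(\Gamma,c)$ for all $n$;*
2. *every point of $\varphi(\Gamma,c)$ equals $h(\xi_i)$ for some $i$ and some specialization $h$ of $T_i$.*

This is the Diophantine envelope of [Se9, §1]. Theorem 1.5 there is the free case; for the passage to hyperbolic groups see also [SeN]. The envelope consists of finitely many graded completions. Every point of $\varphi(\Gamma,c)$ lies in a fibre over $c$ that has a test sequence in $\varphi(\Gamma,c)$. The number of fibres over $c$ is uniformly bounded, by the bound on rigid solutions and strictly solid families ([Se3], [Se7, §3]). The $T_i$ are the ungraded towers attached to these fibres, as in [Sk, §7].

**Fact 3** (formal solutions). *Let $(h_n)$ be a test sequence of a tower $T$, let $\xi$ be a tuple from $T$, and let $\Sigma(x,y)=1$ be a finite system of equations over $\Gamma$. If $\Sigma(h_n(\xi),y)=1$ is solvable in $\Gamma$ for infinitely many $n$, then $\Sigma(\xi,y)=1$ is solvable in a closure of $T$.*

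This is the test-sequence form of the generalized Merzlyakov theorem, established in the proofs of [Se2, Theorem 1.18] and [Se7, Theorem 2.3]. For a detailed treatment over hyperbolic groups see [He, §8].

### Imaginaries

**Fact 4** ([Se9, Theorems 4.4 and 4.5]). *Let $E$ be a definable equivalence relation on $\Gamma^m$. There is a definable map $f$ from $\Gamma^m$ to the subsets of bounded finite size of some product $\Gamma^s\times R_1\times\dots\times R_t$, where each $R_i$ is the quotient by a basic equivalence relation, such that $f(p)=f(q)$ if and only if $pEq$.*

The basic relations are conjugation, cosets and double cosets of cyclic groups, and their generalizations along the lines of Guirardel's examples. We do not reproduce the list, because we use only the form of these relations. They allow one to conjugate, to multiply entries by prescribed powers of elements centralizing other entries, and to replace those other entries by commuting ones. The next definition formalizes this in a deliberately broad way.

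**Definition.** A *twist relation* is specified by the following finite data.

- A set $V$ of *frames*, with a distinguished frame $0$.
- Variables $z_i$ ($i\in I$), called *pegs*, each assigned a frame $v(i)$.
- Auxiliary variables $t_k$, each assigned a peg $i(k)$. A *monomial at $i$* is a product of integer powers of auxiliary variables assigned to $i$.
- Variables $u_j$ ($j\in J$), each assigned frames $l(j),r(j)$ and words $\alpha_j,\beta_j$. The word $\alpha_j$ is either $1$ or a monomial at a peg of frame $l(j)$. The word $\beta_j$ is either $1$ or a monomial at a peg of frame $r(j)$.
- A set of *constraints* "$\mu(t)$ is conjugate to $\nu(t)$", where $\mu$ and $\nu$ are monomials.

The relation is defined on tuples $(z,u)$ with all $z_i\ne1$. We put $(z,u)\sim(z',u')$ if there are elements $g_v$ ($v\in V$) with $g_0=1$, and elements $t_k\in C(z_{i(k)})$ satisfying the constraints, such that for all $i,j$

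$$[z_i',\,g_{v(i)}z_ig_{v(i)}^{-1}]=1,\qquad u_j'=g_{l(j)}\,\alpha_j(t)\,u_j\,\beta_j(t)\,g_{r(j)}^{-1}.\tag{1}$$

The tuples $t$ satisfying the constraints form a group (see §4.1). Hence these moves can be composed and inverted, and $\sim$ is an equivalence relation. We call its classes *twist classes*.

Examples are equality, simultaneous conjugation of tuples, commuting up to conjugation, cosets $u'=ut^m$, double cosets $u'=t_1^mut_2^n$, and Guirardel's relations $u'=t^kut^l$. All simultaneous versions of these are included.

Restriction to a definable set and finite definable case distinctions, such as whether a peg is trivial, produce no new imaginaries. This covers iterated twists as well: if $\beta_j=1$, restricting to $u_j=1$ forces $g_{r(j)}=g_{l(j)}\alpha_j(t)$.

The conclusion of Fact 4 is first order, so it passes to $\mathbb G$. We use Fact 4 only in the following form.

**(EI)** *Every element of $\mathbb G^{eq}$ is interalgebraic over $\Gamma$ with a finite tuple of twist classes.*

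## 3. Adjoining roots: proof of Theorem C

A specialization of a tower need not extend to a closure, because the necessary roots may not exist in $\Gamma$. We therefore adjoin roots to $\Gamma$, by a classical amalgam construction (compare [Ba]). We then show that membership in a special set is unaffected.

Choose representatives $C_\lambda$ of the conjugacy classes of centralizers of $\Gamma$. Form a tree of groups with central vertex group $\Gamma$ and, for each $\lambda$, an edge with group $C_\lambda$ leading to a leaf with group $C_\lambda\otimes\mathbb Q$. Let $\widehat\Gamma\supseteq\Gamma$ be its fundamental group. Let $o$ be the vertex of the Bass–Serre tree with stabilizer $\Gamma$.

Centralizers are self-normalizing in $\Gamma$, so the edges at $o$ correspond bijectively to the centralizers $C$ of $\Gamma$. Let $v_C$ be the other end of the edge with stabilizer $C$, and let $\widehat C$ be the stabilizer of $v_C$. Then $\widehat C\cong\mathbb Q$ and $\widehat C\cap\Gamma=C$. If $v_C$ and $v_D$ lie in the same $\widehat\Gamma$-orbit, they lie in the same $\Gamma$-orbit.

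**Lemma 1.** *Let $a\in C\setminus\{1\}$. The centralizer of $a$ in $\widehat\Gamma$ is $\widehat C$. If $g\in\widehat\Gamma$ and $gag^{-1}\in\Gamma$, then $g\in\Gamma\widehat C$.*

*Proof.* The abelian group $\widehat C$ acts transitively on the edges at $v_C$, so $a$ fixes all these edges. At a vertex in the orbit of $o$, distinct edges have stabilizers with trivial intersection. Hence the fixed subtree of $a$ is exactly the star with centre $v_C$.

Suppose $b=gag^{-1}\in\Gamma$, and let $D$ be its centralizer in $\Gamma$. Comparing fixed subtrees gives $gv_C=v_D$. If $b=a$, this says $g\in\widehat C$. In general, choose $\gamma\in\Gamma$ with $\gamma v_C=v_D$. Then $\gamma^{-1}g\in\widehat C$. ∎

**Lemma 2.** *For every special set $Z\subseteq\Gamma^n$ there is a finite system $\Sigma(x,y)=1$ over $\Gamma$ such that, for $x\in\Gamma^n$, the following are equivalent:*

1. *$x\in Z$;*
2. *$\Sigma(x,y)=1$ is solvable in $\Gamma$;*
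3. *$\Sigma(x,y)=1$ is solvable in $\widehat\Gamma$.*

*Proof.* The property is preserved by finite intersections and by preimages under word maps. So we need only treat the four kinds of set $S\subseteq\Gamma$. Singletons are immediate. In each remaining case we give a system for which (1)⇔(2)⇒(3) is clear, and we prove (3)⇒(1). Write $C=C(a)$ and $D=C(b)$.

*The conjugacy class of $a\neq1$.* Use the equation $x=gag^{-1}$. By Lemma 1, a solution has the form $g=\gamma s$ with $\gamma\in\Gamma$ and $s\in\widehat C$. Then $x=\gamma a\gamma^{-1}$.

*The set $C^\Gamma$.* Use the equation $[g^{-1}xg,a]=1$. We may assume $x\ne1$. If $g$ is a solution, then $g^{-1}xg\in\widehat C$, so $g^{-1}x^kg\in C\setminus\{1\}$ for some $k\ge1$. Lemma 1, applied to this element, gives $g=\gamma s$ as above. Hence $\gamma^{-1}x\gamma\in\widehat C\cap\Gamma=C$.

*The double coset $CuD$.* Use the system $[s,a]=[t,b]=1$, $x=sut$. Given a solution, put $D'=uDu^{-1}$ and $t'=utu^{-1}$. Then $s\in\widehat C$, $t'\in\widehat{D'}$ and $st'=xu^{-1}\in\Gamma$.

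If $D'=C$, then $xu^{-1}\in\widehat C\cap\Gamma=C$ and we are done. Otherwise the vertex $t'o=s^{-1}o$ is adjacent to the two distinct vertices $v_C$ and $v_{D'}$. Their only common neighbour is $o$. Thus $s,t'\in\Gamma$, so $s\in C$ and $t\in D$. ∎

**Lemma 3.** *Let $(h_n)$ be a test sequence of a tower $T$, let $\xi$ be a tuple from $T$, and let $Z$ be special. If $h_n(\xi)\in Z$ for infinitely many $n$, then $h(\xi)\in Z$ for every specialization $h$ of $T$.*

*Proof.* Take $\Sigma$ from Lemma 2. By Fact 3 there are a closure $T'$ and a tuple $\eta$ from $T'$ with $\Sigma(\xi,\eta)=1$. Let $A_i\le A_i'$ be the abelian groups defining $T'$.

The abelian subgroup $h(A_i)$ lies in some centralizer $C_i$ of $\Gamma$. Since $\widehat{C_i}$ is divisible, $h|_{A_i}$ extends to a homomorphism $A_i'\to\widehat{C_i}$. By the universal property of the amalgam, $h$ extends to $\hat h:T'\to\widehat\Gamma$. Then $\Sigma(h(\xi),\hat h(\eta))=1$, and Lemma 2 gives $h(\xi)\in Z$. ∎

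**Proof of Theorem C.** Take $K$ from Fact 2. Given $c$, take the towers $T_i$, the tuples $\xi_i$ and the test sequences provided there. Consider a finite cover of $\varphi(\Gamma,c)$ by special sets.

For each $i$, some member $Z_i$ of the cover contains the image of $\xi_i$ under infinitely many terms of the test sequence. By Lemma 3, $Z_i$ contains $h(\xi_i)$ for every specialization $h$ of $T_i$. By part (2) of Fact 2, the sets $Z_1,\dots,Z_k$ cover $\varphi(\Gamma,c)$. ∎

## 4. Imaginaries over a model: proof of Theorem B

Fix a small model $M$ with $\Gamma\preceq M\prec\mathbb G$. We identify definable sets with their codes in $\mathbb G^{eq}$. Recall that $\mathrm{acl}(M)=M^{eq}$, and that a nonempty set with code in $M^{eq}$ has a point in $M$.

Call an imaginary $e$ *bare* if every element of $\mathrm{acl}(Me)$ that is simple over $M$ lies in $M^{eq}$. If $e$ is bare, so is every element of $\mathrm{acl}(Me)$. Theorem B says that bare imaginaries lie in $M^{eq}$.

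### 4.1. Linear maps

A *torus* is a finite direct product of $M$-centralizers.

If two $M$-centralizers $C$ and $D$ are conjugate in $\mathbb G$, they are conjugate by an element of $M$. Since they are abelian and malnormal, the resulting isomorphism $\kappa:C\to D$ does not depend on the conjugator. We call it *canonical*.

A map $C\to D$ is *linear* if it is trivial or has the form $c\mapsto\kappa(c)^d$ with $d\in\mathbb Z$. A homomorphism of tori is *linear* if all its matrix entries are linear. Linear maps are $M$-definable, and they are closed under composition and pointwise products.

For $c\in C$ and $d\in D$, the condition "$c$ is conjugate to $d$" means $\kappa(c)=d$ if $C$ and $D$ are conjugate, and $c=d=1$ otherwise. So a finite set of constraints on a torus defines the kernel of a linear map.

**Lemma 4.**

1. *The kernel of a linear map is the image of a linear map.*
2. *The image of a linear map is a subgroup of finite index in the kernel of a linear map.*

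*Proof.* Identify conjugate factors by the canonical isomorphisms. A linear map then becomes a product of maps between Cartesian powers of single centralizers, each given by an integer matrix.

By Smith normal form, after linear changes of coordinates it is a direct product of maps of three kinds:

$$C\to C,\ c\mapsto c^d\ (d\ge1);\qquad C\to1;\qquad 1\to C.$$

Maps of the first kind are injective and have image of finite index. So the kernel is the product of the source factors of the second kind. The image has finite index in the kernel of the projection onto the target factors of the third kind. ∎

### 4.2. Orbits

Let $H=\mathbb G^p\times P$, where $P$ is a torus. A homomorphism $H\to\mathbb G$ is *admissible* if it is one of the following:

- the projection onto one of the $p$ factors $\mathbb G$;
- the projection onto $P$, followed by a linear map to an $M$-centralizer.

In particular the trivial homomorphism is admissible. An action of $H$ on $\mathbb G^n$ is *admissible* if it has the form

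$$(h\cdot y)_j=\lambda_j(h)\,y_j\,\rho_j(h)^{-1}$$

with all $\lambda_j$ and $\rho_j$ admissible.

**Proposition 5.** *A bare orbit $O$ of an admissible action lies in $M^{eq}$.*

*Proof.* We use induction on $p$.

**The case $p=0$.** Regard $\lambda_j$ and $\rho_j$ as linear maps to $M$-centralizers $C_j$ and $D_j$. The double coset $C_jy_jD_j$ is the same for all $y\in O$. Since $O$ is bare, this double coset contains some $m_j\in M$.

The torus $Q=\prod_j(C_j\times D_j)$ acts on $\mathbb G^n$ by $y_j\mapsto c_jy_jd_j^{-1}$, and $O\subseteq Q\cdot m$, where $m=(m_j)_j$. The stabilizer of $m$ is the product of the groups

$$\{(c,d)\in C_j\times D_j: c=m_jdm_j^{-1}\}.$$

Each of these is either trivial or the graph of a canonical isomorphism.

Let $B\le Q$ be the product of this stabilizer with the image of the map $(\lambda_j,\rho_j)_j:P\to Q$. Then $B$ is the image of a linear map. Since $Q$ is abelian,

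$$\{q\in Q:q\cdot m\in O\}=q_0B$$

for some $q_0\in Q$. This coset is interdefinable with $O$ over $M$.

By Lemma 4, $B$ has finite index in the kernel of a linear map $\pi$. The tuple $\pi(q_0)$ is definable from $O$ over $M$. Its coordinates are elements of $\mathbb G$, so they lie in $M$ by bareness. Only finitely many cosets of $B$ are mapped to $\pi(q_0)$. Hence $O\in\mathrm{acl}(M)=M^{eq}$.

**The case $p>0$.** Write $H=H'\times\mathbb G$, and let $\epsilon$ be the projection onto the last factor. It suffices to find a nonempty $O'\subseteq O$ that is definable from $O$ over $M$ and is an orbit of an admissible action with $p-1$ factors $\mathbb G$. Indeed, $O'$ is then bare, so it is $M$-definable by induction, and so is $O=H\cdot O'$.

Suppose first that, for some $j$, exactly one of $\lambda_j,\rho_j$ equals $\epsilon$. The other is an admissible homomorphism $\theta$ of $H'$. Put

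$$O'=\{y\in O:y_j=1\}.$$

This set is nonempty. An element $(h,g)\in H'\times\mathbb G$ sends a point of $O'$ into $O'$ exactly when $g=\theta(h)$. So $O'$ is an orbit of the admissible action of $H'$ obtained by replacing $\epsilon$ with $\theta$ everywhere.

Otherwise the last factor acts by conjugation on some set $J_0$ of coordinates and fixes the others. If $y_j=1$ for all $y\in O$ and all $j\in J_0$, then $O$ is already an orbit of $H'$, and we take $O'=O$.

In the remaining case, choose $j\in J_0$ with $y_j\ne1$ on $O$. The conjugacy class of $C(y_j)$ is the same for all $y\in O$. By bareness it contains an $M$-centralizer $C$. Put

$$O'=\{y\in O:y_j\in C\}.$$

This set is nonempty. By malnormality of $C$, it is a single orbit of $H'\times C=\mathbb G^{p-1}\times(P\times C)$, and this group acts admissibly. ∎

### 4.3. Twist classes

**Proposition 6.** *A bare twist class $e$ lies in $M^{eq}$.*

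*Proof.* For each peg $i$, the conjugacy class of $C(z_i)$ is the same for all $(z,u)\in e$. By bareness it contains $C_i=C(a_i)$ for some $a_i\in M$. Put

$$\tilde e=\{(w,u):\ ((w_ia_iw_i^{-1})_{i\in I},\,u)\in e\}.$$

Replacing a peg by a nontrivial commuting element does not change the twist class. So $\tilde e$ is nonempty, and it is interdefinable with $e$ over $M$.

We change coordinates. Put $L_j=w_i$ if $\alpha_j$ is a monomial at $i$, and $L_j=1$ if $\alpha_j=1$. Define $R_j$ from $\beta_j$ in the same way, and set

$$y_j=L_j^{-1}u_jR_j.$$

Let $O$ be the image of $\tilde e$ under the definable bijection $(w,u)\mapsto(w,y)$. We show that $O$ is an orbit of an admissible action.

Write out (1) with $z_i=w_ia_iw_i^{-1}$ and $z_i'=w_i'a_iw_i'^{-1}$. By malnormality, the first condition of (1) says that

$$w_i'=g_{v(i)}\,w_i\,s_i^{-1}\quad\text{for some }s_i\in C_i.\tag{2}$$

The auxiliary elements have the form $t_k=w_{i(k)}\tau_kw_{i(k)}^{-1}$ with $\tau_k\in C_{i(k)}$. The tuple $t$ satisfies the constraints if and only if $\tau$ does. By §4.1 and Lemma 4, the permitted tuples $\tau$ form the image of a linear map from some torus $P_0$.

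The second condition of (1) now reads

$$u_j'=g_{l(j)}\,L_j\,\alpha_j(\tau)\,y_j\,\beta_j(\tau)\,R_j^{-1}g_{r(j)}^{-1}.$$

Given (2), this is equivalent to

$$y_j'=\lambda_j\,y_j\,\rho_j^{-1},\tag{3}$$

where

$$\lambda_j=\begin{cases}s_i\,\alpha_j(\tau)&\text{if }\alpha_j\text{ is a monomial at }i,\\ g_{l(j)}&\text{if }\alpha_j=1,\end{cases}\qquad
\rho_j=\begin{cases}s_i\,\beta_j(\tau)^{-1}&\text{if }\beta_j\text{ is a monomial at }i,\\ g_{r(j)}&\text{if }\beta_j=1.\end{cases}$$

Formulas (2) and (3) define an admissible action of $\mathbb G^{V\setminus\{0\}}\times\big(P_0\times\prod_iC_i\big)$, and $O$ is one of its orbits. Since $O$ is interdefinable with $e$ over $M$, it is bare. Proposition 5 gives $O\in M^{eq}$, and hence $e\in M^{eq}$. ∎

**Proof of Theorem B.** Let $e$ be bare. By (EI), $e$ is interalgebraic over $\Gamma$ with a tuple of twist classes $e_1,\dots,e_k$. Each $e_i$ is bare, so it lies in $M^{eq}$ by Proposition 6. Therefore $e\in\mathrm{acl}(M)=M^{eq}$. ∎

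## 5. Proof of Theorem A

Suppose that $\mathrm{Th}(\Gamma)^{eq}$ does not eliminate $\exists^\infty$. A finite tuple of imaginaries is an imaginary, and parameters can be replaced by real representatives. Also, the existence of an instance with exactly $N$ solutions is a first-order statement. So there are a formula $\psi(v,y)$, with $v$ an imaginary variable, and tuples $c_n$ from $\Gamma$, such that

$$n\le|\psi(\Gamma^{eq},c_n)|<\infty.$$

By saturation, choose $c$ in $\mathbb G$ satisfying every formula that holds of all but finitely many $c_n$. Let $M\prec\mathbb G$ be a countable model containing $\Gamma$ and $c$. The set $\psi(\mathbb G^{eq},c)$ is infinite, so it contains some $e\notin M^{eq}$.

By Theorem B there is $f\in\mathrm{acl}(Me)\setminus M^{eq}$ that is simple over $M$. Thus $f$ is a class of an equivalence relation $\approx_m$ with parameters $m$ from $M$. This relation is equality, lying in the same $(C(a),C(b))$-double coset, or commuting up to conjugation. In the second case $a$ and $b$ are entries of $m$.

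Let $r$ be the number of conjugates of $f$ over $Me$. After enlarging $m$, choose a formula $\chi(x,v,w)$ such that $\chi(\mathbb G,e,m)$ is the union of these $r$ classes. Conjoin to $\chi$ the following first-order conditions on $(v,w)$:

- the entries of $w$ corresponding to $a$ and $b$, if any, are nontrivial;
- $\chi(\,\cdot\,,v,w)$ is a union of at most $r$ classes of $\approx_w$.

This does not change $\chi(\mathbb G,e,m)$. Now put

$$\varphi(x;y,w):=\exists v\,\big(\psi(v,y)\wedge\chi(x,v,w)\big).$$

All free variables of $\varphi$ are real, so $\varphi$ is equivalent to a formula in the language of groups. Let $K$ be the constant that Theorem C gives for $\varphi$.

For every $n$ and every tuple $w$ from $\Gamma$, the set $\varphi(\Gamma;c_n,w)$ is a finite union of $\approx_w$-classes, because $\psi(\Gamma^{eq},c_n)$ is finite. These classes are singletons, double cosets, or sets $C^\Gamma\setminus\{1\}$. Apply Theorem C to the cover by the corresponding special sets, using $C^\Gamma$ in the last case. It shows that there are at most $K$ classes.

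So every $c_n$ satisfies the first-order condition on $y$:

> for all $w$, the set $\varphi(\,\cdot\,;y,w)$ is a union of at most $K$ classes of $\approx_w$.

Hence $c$ satisfies it too. The $M$-definable set $\varphi(\mathbb G;c,m)$ is therefore a union of at most $K$ classes of $\approx_m$, and $f$ is one of them. Thus $f\in\mathrm{acl}(M)=M^{eq}$, a contradiction.

So $\mathrm{Th}(\Gamma)^{eq}$ eliminates $\exists^\infty$. By Fact 1 and Shelah's criterion, $\mathrm{Th}(\Gamma)$ has nfcp. ∎
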